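# A Short Proof of the Precise Asymptotics of Learning with Random Features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhifallah and Lu showed that, under Gaussian equivalence, the training and generalization errors of a random feature model with a convex loss converge to limits given by a four-variable min-max problem. We give a short proof of their theorem. After the Gaussian min-max comparison, the lower bound follows from completing a square, and the vector that makes the square vanish gives the upper bound. A small absolute-value penalty then locates the minimizer. No convexity property or optimality system of the scalar problem is needed, and the uniqueness of its solution is a by-product. The proof covers nonsmooth losses and activation functions with nonzero mean.

## I. Introduction

Let $\{(y_i,a_i)\}_{i=1}^m$ be training samples with $a_i\in\mathbb R^n$ and
$$y_i=\varphi(a_i^\top\xi)+\Delta\epsilon_i. \tag{1}$$
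Here $\|\xi\|=\rho$, $\Delta\ge0$, the $\epsilon_i$ are independent standard Gaussians, and $\varphi$ is a possibly random scalar function. The random feature model [2] fixes a random matrix $F\in\mathbb R^{n\times k}$ and an activation function $\sigma$. It trains the output weights by solving the *feature formulation*
$$\min_{w\in\mathbb R^k}\ \frac1m\sum_{i=1}^m\ell\big(y_i,w^\top\sigma(F^\top a_i)\big)+\frac\lambda2\|w\|^2,\qquad\lambda>0. \tag{2}$$
The loss is $\ell(y,x)=\widehat\ell(x-y)$ in regression and $\ell(y,x)=\widehat\ell(yx)$ in classification, with $\widehat\ell$ convex.

The training error $\mathcal G_{\rm train}$ is the optimal value of (2). If $\widehat w$ is the minimizer and $\widehat\varphi$ is a fixed output function, the generalization error is
$$\mathcal G_{\rm test}=4^{-\upsilon}\,\mathbb E\Big[\big(\varphi(a^\top\xi)-\widehat\varphi(\widehat w^\top\sigma(F^\top a))\big)^2\Big]. \tag{3}$$
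The expectation is over a fresh sample, and $\upsilon$ is $0$ in regression and $1$ in classification.

For a standard Gaussian $z$, put $\mu_0=\mathbb E\sigma(z)$, $\mu_1=\mathbb E z\sigma(z)$ and $\mu_\star^2=\mathbb E\sigma(z)^2-\mu_0^2-\mu_1^2$. The *Gaussian formulation* replaces each feature vector $\sigma(F^\top a_i)$, in both (2) and (3), by
$$\mu_0\mathbf 1_k+\mu_1F^\top a_i+\mu_\star z_i, \tag{4}$$
where the $z_i\sim\mathcal N(0,I_k)$ are independent of everything else. Dhifallah and Lu [1, Theorem 1] found the limits of both errors for this model. Their theorem transfers the limits to (2) under an equivalence conjecture.

### A. Main Contribution

We reprove that theorem without using any lemma of [1]. As in [1], the starting point is the convex Gaussian min-max theorem (CGMT). Most of the effort in [1] comes after that step. It goes into solving a trust region subproblem, exchanging minima and maxima, decoupling the intercept, and proving strong convexity of the scalar objective by Hessian computations. We replace all of this by three observations.

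1. For each value of a multiplier $t$, completing a square bounds the auxiliary problem below by the scalar objective.
2. The vector that makes the square vanish is a test vector for the upper bound. Its defect is controlled by the $t$-derivative of the scalar objective. A smooth function that is bounded above cannot keep a large positive derivative, so no saddle point has to be found.
3. The ridge term remains convex after we add a small multiple of $|w^\top Mw-\beta^2|$, for a bounded matrix $M$. The convex half of the CGMT can therefore impose the nonconvex condition $w^\top Mw\approx\beta^2$.

The third observation shows that the statistics of $\widehat w$ converge to *every* minimizer of the scalar problem. That minimizer must then be unique.

### B. Related Work

The formulas were predicted by the replica method in [3]. The CGMT builds on Gordon's inequality [4] and is developed in [5], [6]. Loureiro et al. [7] extended the analysis of [1] to centered Gaussian covariates with general covariance and regularizer. Their proof passes through a min-max problem in six scalar variables and a study of its convex-concave geometry. Bosch et al. [8] treat least squares with general regularizers by repeated use of the CGMT. Existence and uniqueness for related scalar systems have been obtained by lifting them to a Hilbert space [9], [10]. A recent Hamilton–Jacobi argument [11] reaches non-Gaussian data, for $C^4$ losses with bounded derivatives.

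Several of our ingredients have close precedents. The envelope inequality (17) is the mechanism behind the bounds of Zhou et al. [12], who also give a matching bound on the training error. Inequality (18) is weak duality for the trust region subproblem of [1]. An explicit approximate minimizer of the auxiliary problem is used by Miolane and Montanari [13]. Hu and Lu [14] perturb the objective by small multiples of the overlaps and note that strong convexity absorbs the concave part. They then differentiate the limiting value. Our penalty is a nonsmooth variant of their perturbation that needs no differentiability.

Section II states the assumptions and the theorem, and Section III proves it. Section IV concludes. Four routine lemmas are proved in the appendix.

## II. Precise Performance Analysis

### A. Technical Assumptions

We write "w.h.p." for "with probability tending to one", and $\|x\|_m=\|x\|/\sqrt m$ for $x\in\mathbb R^m$. Let $S,H,\epsilon$ be independent standard Gaussians, and let $Y=\varphi(\rho S)+\Delta\epsilon$.

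**A.1** The $a_i$ are i.i.d. $\mathcal N(0,I_n)$ and independent of $(F,\xi)$.

**A.2** As $n\to\infty$, $m/n\to\alpha>0$ and $k/m\to\eta>0$. We put $\delta=\alpha\eta$.

**A.3** The vector $\xi$ is independent of $F$, and $\|\xi\|=\rho>0$.

**A.4** $\mathbb E\sigma(z)^2<\infty$ and $\mu_1>0$.

**A.5** The function $\widehat\ell:\mathbb R\to\mathbb R$ is convex and satisfies the following.

1. If $\mu_0\ne0$, then $\widehat\ell$ is strictly convex and $\mathbb E\ell(Y,x)\to\infty$ as $|x|\to\infty$.
2. For each $R$ there is $K_R$ such that, w.h.p., $\|u\|_m\le K_R$ whenever $\|x\|_m\le R$ and $u_i\in\partial_x\ell(y_i,x_i)$ for all $i$.

**A.6** The randomness of $\varphi$ is independent across samples and of everything else, and $\mathbb E\varphi(\rho S)^2<\infty$. The output function satisfies the following.

1. It is almost surely continuous at the Gaussian variable $\nu_2$ of Theorem 1.
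2. For $(x_0,x_1)$ in any compact set, $\widehat\varphi(x_0+x_1x)^2\le g_0(x)$ for all $x$, with a single function $g_0$ such that $\mathbb Eg_0(S)<\infty$.

**A.7** The matrix $F$ has a singular value decomposition $U\Sigma V$ in which $U$ is Haar distributed and independent of $(\Sigma,V)$. Let $T=FF^\top$ if $\delta>1$, and $T=F^\top F$ otherwise. In probability, $\|T\|\to\kappa_{\max}$, and the spectral distribution of $T$ converges weakly to a law $\mathbb P_\kappa$ on $[\kappa_{\min},\kappa_{\max}]\subset(0,\infty)$.

*Remark 1.* These are the hypotheses of [1], with four points made explicit.

- Condition A.5(2) is printed there for one radius. Padding $x$ with zeros to a sample that is a constant factor larger gives every radius.
- The growth condition in A.5(1) is the meaning that [1, Remark 1] gives to its scaling condition. The losses there are taken to be bounded below, so Fatou's lemma yields our form.
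- The independence of $U$ is used implicitly in [1].
- We read "almost surely continuous" with respect to the law of $\nu_2$. Continuity almost everywhere suffices unless $\nu_2$ is constant, and in that case continuity at the constant cannot be dropped. For example, take $\varphi\equiv1$, $\Delta=0$, the squared loss, the ReLU activation and $\widehat\varphi(x)=\mathbb 1\{x\ne1\}$. The Gaussian formulation has generalization error $0$, while $\nu_2\equiv1$ makes the formula (8) equal to $1$.

We do not need local strong convexity of the loss, a lower bound on the loss, or the conditions in [1] on the smallest and second largest eigenvalues of $T$.

### B. The Uniform Gaussian Equivalence Conjecture

The theorem of [1] assumes the uniform Gaussian equivalence conjecture (uGEC). We use it in the same role, as the hypothesis that the errors of the feature and Gaussian formulations have the same limits in probability. Hu and Lu [14] prove a version of it for smooth odd activations and Gaussian $F$. Our statements about the Gaussian formulation are unconditional.

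### C. Precise Analysis of the Feature Formulation

Let $\kappa\sim\mathbb P_\kappa$, and put
$$\omega=\mu_\star^2+\mu_1^2\kappa,\qquad\theta=\frac1{\mu_\star^2+\mu_1^2\kappa_{\max}},\qquad e=\min(\delta,1),\qquad d=\max(\delta,1).$$
For $t>-\theta$, define the smooth, positive, decreasing functions
$$\psi(t)=e\,\mathbb E\frac{\kappa}{1+t\omega},\qquad T_4(t)=\frac\eta d\,\mathbb E\frac{\omega}{1+t\omega}+\eta\Big(1-\frac1d\Big)\frac{\mu_\star^2}{1+t\mu_\star^2}. \tag{5}$$
The Moreau envelope of the loss is
$$\mathcal M(y,x;\tau)=\min_{v\in\mathbb R}\Big\{\ell(y,v)+\frac{(x-v)^2}{2\tau}\Big\}.$$
For $p=(\vartheta,q,\beta)\in\mathcal P=\mathbb R^2\times[0,\infty)$, put $X_p=\mu_0\vartheta+\mu_1qS+\beta H$ and
$$f(p,t)=\frac{\lambda q^2}{2\psi(t)}-\frac{\lambda t}{2}\big(\mu_1^2q^2+\beta^2\big)+\mathbb E\,\mathcal M\Big(Y,X_p;\frac{T_4(t)}\lambda\Big). \tag{6}$$
The scalar problem is
$$\min_{p\in\mathcal P}\Phi(p),\qquad\Phi(p)=\sup_{t>-\theta}f(p,t). \tag{7}$$
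When $\mu_0=0$, the variable $\vartheta$ plays no role, and we set it to zero everywhere.

**Theorem 1** (Dhifallah and Lu). *Under A.1–A.7, problem (7) has a finite value $C^\star$ and a unique minimizer $p^\star=(\vartheta^\star,q^\star,\beta^\star)$. The errors of the Gaussian formulation satisfy*
$$\mathcal G_{\rm train}\xrightarrow{\mathbb P}C^\star,\qquad\mathcal G_{\rm test}\xrightarrow{\mathbb P}4^{-\upsilon}\,\mathbb E\big[(\varphi(\nu_1)-\widehat\varphi(\nu_2))^2\big], \tag{8}$$
*where $(\nu_1,\nu_2)=(\rho S,X_{p^\star})$ is Gaussian with mean $(0,\mu_0\vartheta^\star)$ and covariance*
$$\begin{bmatrix}\rho^2&\mu_1\rho q^\star\\ \mu_1\rho q^\star&\mu_1^2(q^\star)^2+(\beta^\star)^2\end{bmatrix}.$$
*Under the uGEC, (8) also holds for the feature formulation.*

*Remark 2.* Problem (7) is the scalar problem of [1]. The quantities $T_1,T_2,T_3$ defined there satisfy
$$\frac1{T_1}=\frac1{e\,\mathbb E[\kappa/\omega]}-\mu_1^2,\qquad\frac{t+T_2-T_3(t)}{T_1}=\frac1{\psi(t)}-t\mu_1^2.$$
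Also, $\mathcal M(y,x;\tau)$ equals $\mathcal M_{\widehat\ell}(x-y;\tau)$ in regression and $\mathcal M_{\widehat\ell}(yx;\tau y^2)$ in classification, where $\mathcal M_{\widehat\ell}$ is the envelope of $\widehat\ell$. The two objectives therefore agree.

The constraint $\beta\ge|q|/\sqrt{T_1}$ in [1] is automatic. As $t\to\infty$, the first two terms of (6) equal $\frac{\lambda t}2(q^2/T_1-\beta^2+o(1))$, while the last term is nondecreasing in $t$. Hence $\Phi=+\infty$ wherever the constraint fails.

## III. Technical Details: Analysis of the Random Feature Formulation

### A. Technical Tool: Convex Gaussian Min-Max Theorem

Let $\mathcal S\subset\mathbb R^j$ and $\mathcal U\subset\mathbb R^m$ be compact, let $\Psi$ be continuous on $\mathcal S\times\mathcal U$, and let $N:\mathbb R^j\to\mathbb R^k$ be linear. Let $B\in\mathbb R^{m\times k}$, $g\in\mathbb R^k$ and $h\in\mathbb R^m$ have independent standard Gaussian entries. The primary and auxiliary values are
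$$\mathrm{PO}=\min_{x\in\mathcal S}\max_{u\in\mathcal U}\big\{u^\top BNx+\Psi(x,u)\big\},$$
$$\mathrm{AO}=\min_{x\in\mathcal S}\max_{u\in\mathcal U}\big\{\|Nx\|\,h^\top u-\|u\|\,g^\top Nx+\Psi(x,u)\big\}.$$
The CGMT [5], [6, Theorem 6.1] states that, for every real $C$,
$$\mathbb P(\mathrm{PO}<C)\le2\,\mathbb P(\mathrm{AO}\le C),\qquad\mathbb P(\mathrm{PO}>C)\le2\,\mathbb P(\mathrm{AO}\ge C). \tag{9}$$
The first inequality always holds. The second holds when both sets are convex and $\Psi$ is convex-concave.

The published statement has $N=I$, and a change of variables extends it to injective $N$. For general $N$, apply it to $x\mapsto(Nx,\varepsilon x)$ with enlarged $B$ and $g$. Both values converge almost surely as $\varepsilon\to0$, and (9) passes to the limit.

We also use the convexity lemma [15, Theorem II.1]. It says that random convex functions on $\mathbb R^j$ that converge pointwise in probability to a finite function converge uniformly on compact sets, in probability.

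### B. Random Feature Model Analysis

From now on we work with the Gaussian formulation, and $\widehat w$ denotes its minimizer.

#### 1) Gaussian Equivalent Problem

Define
$$s_i=a_i^\top\xi/\rho,\qquad c=F^\top\xi/\rho,\qquad\Omega=\mu_1^2F^\top F+\mu_\star^2I_k,\qquad M=\Omega-\mu_1^2cc^\top\succeq0.$$
The *overlaps* of a vector $w$ are
$$p(w)=\big(\vartheta(w),q(w),\beta(w)\big)=\big(\mathbf 1_k^\top w,\ c^\top w,\ \|M^{1/2}w\|\big),$$
with $\vartheta(w)$ replaced by $0$ when $\mu_0=0$.

Given $(F,\xi)$, the vector $\mu_1F^\top a_i+\mu_\star z_i-\mu_1s_ic$ is $\mathcal N(0,M)$ and independent of $(s_i,y_i)$. We may therefore write the vector of training predictions as
$$x(w)=\mu_0\vartheta(w)\mathbf 1_m+\mu_1q(w)s+BM^{1/2}w, \tag{10}$$
where $B$ is standard Gaussian and independent of $(F,\xi,s,y)$. The objective is
$$J(w)=L(x(w))+\frac\lambda2\|w\|^2,\qquad L(x)=\frac1m\sum_{i=1}^m\ell(y_i,x_i).$$
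In probability, $\|\Omega\|\to1/\theta$, $\|s\|_m\to1$ and $\|B\|/\sqrt m\to1+\sqrt\eta$. So there is a constant $C_0$ such that, w.h.p., for all $w$,
$$|q(w)|+\beta(w)+\|x(w)-\mu_0\vartheta(w)\mathbf 1_m\|_m\le C_0\|w\|. \tag{11}$$

Let $\mathcal P_R=[-R,R]^2\times[0,R]$, and let $\mathcal W_R$ be the convex compact set $\{w:\|w\|\le R,\ p(w)\in\mathcal P_R\}$. Let $g\in\mathbb R^k$ and $h\in\mathbb R^m$ be new independent standard Gaussian vectors, and put $\zeta=M^{1/2}g/\sqrt m$. The norm of $\zeta$ is bounded w.h.p. The following lemmas are proved in Appendices A–C.

**Lemma 1** (Moreau Envelope). *The map $X\mapsto\mathbb E\ell(Y,X)$ is finite on $L^2$ and Lipschitz on bounded subsets of $L^2$. For $X\in L^2$, let $Z$ be the minimizer in the definition of $\mathcal M(Y,X;\tau)$, and put $r=\|X-Z\|_{L^2}$. Then $r/\tau$ is bounded by a constant that depends only on $X$. The function $\tau\mapsto\mathbb E\mathcal M(Y,X;\tau)$ is $C^1$ on $(0,\infty)$, and*
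$$\mathbb E\mathcal M(Y,X;\tau)=\mathbb E\ell(Y,Z)+\frac{r^2}{2\tau},\qquad\frac{d}{d\tau}\mathbb E\mathcal M(Y,X;\tau)=-\frac{r^2}{2\tau^2}.$$

**Lemma 2** (Compactness). *There is $R_0$ such that $\widehat w\in\mathcal W_{R_0}$ w.h.p.*

**Lemma 3** (Quadratic Forms). *Fix $t>-\theta$. W.h.p., $Q=(I_k+t\Omega)^{-1}$ is positive definite. In probability,*
$$[c\ \ \zeta]^\top Q\,[c\ \ \zeta]\to\operatorname{diag}\big(\psi(t),T_4(t)\big),$$
$$[c\ \ \zeta]^\top Q\Omega Q\,[c\ \ \zeta]\to-\operatorname{diag}\big(\psi'(t),T_4'(t)\big),$$
*and $k^{-1/2}\mathbf 1_k^\top Q\,[c\ \ \zeta]\to0$.*

#### 2) The Primary and Auxiliary Problems

For $p\in\mathcal P$, put $x_p=\mu_0\vartheta\mathbf 1_m+\mu_1qs+\beta h$. The pairs $(y_i,x_{p,i})$ are i.i.d. copies of $(Y,X_p)$.

Given $R$, take $R'$ large enough that, w.h.p., the ball $\mathcal B=\{v:\|v\|_m\le R'\}$ contains $x(w)$ and $x_{p(w)}$ for all $w\in\mathcal W_R$. By A.5(2), $L$ is w.h.p. $K$-Lipschitz on $\mathcal B$ for the norm $\|\cdot\|_m$, with $K=K_{R'}$.

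Let $\pi(w)$ be a continuous penalty determined by $(F,\xi)$. W.h.p.,
$$\min_{\mathcal W_R}(J+\pi)=\min_{(w,v)\in\mathcal W_R\times\mathcal B}\ \max_{\|u\|_m\le K}\Big\{\frac\lambda2\|w\|^2+\pi(w)+L(v)+\frac{u^\top(x(w)-v)}m\Big\}. \tag{12}$$
Indeed, the maximum of the last term is $K\|x(w)-v\|_m$, so $v=x(w)$ is optimal.

Apply (9) conditionally on $(F,\xi,s,y)$, with $N(w,v)=M^{1/2}w/m$. In the auxiliary problem, the last term of (12) becomes $u^\top(x_{p(w)}-v)/m-\|u\|_m\,\zeta^\top w$. After maximizing over $u$, the auxiliary objective is $A+\pi$, where
$$A(w,v)=\frac\lambda2\|w\|^2+L(v)+K\big(\|x_{p(w)}-v\|_m-\zeta^\top w\big)_+. \tag{13}$$
Taking $\pi=0$ gives
$$\mathbb P\Big(\min_{\mathcal W_R}J<C\Big)\le2\,\mathbb P\Big(\min_{\mathcal W_R\times\mathcal B}A\le C\Big)+o(1). \tag{14}$$
If $\frac\lambda2\|w\|^2+\pi(w)$ is convex w.h.p., we also have
$$\mathbb P\Big(\min_{\mathbb R^k}(J+\pi)>C\Big)\le2\,\mathbb P\Big(\min_{\mathcal W_R\times\mathcal B}(A+\pi)\ge C\Big)+o(1). \tag{15}$$

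Both bounds on $A$ will come from one family of vectors. For fixed $t$, abbreviate $\psi=\psi(t)$, $T_4=T_4(t)$ and $\tau=T_4/\lambda$, and define
$$\bar w(q,r)=Q\Big(\frac q\psi\,c+\frac r{T_4}\,\zeta\Big). \tag{16}$$

#### 3) The Lower Bound

Each $f(\cdot,t)$ is continuous, since the expectation in (6) is finite and convex in $p$ on all of $\mathbb R^3$. So $\Phi$ is lower semicontinuous and attains its minimum $C_R$ on $\mathcal P_R$. This minimum is finite because $\Phi(0)\le\mathbb E\ell(Y,0)$.

**Proposition 1** (Lower Bound). *For $R\ge R_0$, we have $J(\widehat w)\ge C_R-o_{\mathbb P}(1)$.*

*Proof.* Fix $t>-\theta$. Take $(w,v)\in\mathcal W_R\times\mathcal B$, and write $p=p(w)=(\vartheta,q,\beta)$ and $r=\zeta^\top w$. The error terms below are uniform in $(w,v)$.

Move $v$ toward $x_p$ by the distance $(\|x_p-v\|_m-|r|)_+$. This gives $v'\in\mathcal B$ with $\|x_p-v'\|_m\le|r|$. The Lipschitz bound and the definition of the envelope give
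$$L(v)+K\big(\|x_p-v\|_m-r\big)_+\ \ge\ L(v')\ \ge\ \frac1m\sum_{i=1}^m\mathcal M(y_i,x_{p,i};\tau)-\frac{r^2}{2\tau}. \tag{17}$$
The average is convex in $p$. By the law of large numbers and the convexity lemma, it converges to $\mathbb E\mathcal M(Y,X_p;\tau)$ uniformly on $\mathcal P_R$.

Next, expand $(w-\bar w)^\top Q^{-1}(w-\bar w)\ge0$ with $\bar w=\bar w(q,r)$. The cross term is $w^\top Q^{-1}\bar w=q^2/\psi+r^2/T_4$. By Lemma 3, $\bar w^\top Q^{-1}\bar w$ has the same value up to $o_{\mathbb P}(1)$. Hence
$$\|w\|^2+t(\mu_1^2q^2+\beta^2)=w^\top Q^{-1}w\ \ge\ \frac{q^2}\psi+\frac{r^2}{T_4}-o_{\mathbb P}(1). \tag{18}$$
Multiply (18) by $\lambda/2$ and add (17). The terms in $r^2$ cancel because $\tau=T_4/\lambda$, which leaves
$$A(w,v)\ge f(p(w),t)-o_{\mathbb P}(1).$$

For $\varepsilon>0$, the open sets $\{p:f(p,t)>C_R-\varepsilon\}$, indexed by $t$, cover $\mathcal P_R$. Finitely many of them suffice, so $\min A\ge C_R-\varepsilon-o_{\mathbb P}(1)$. The claim follows from (14) and Lemma 2. ∎

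#### 4) The Upper Bound

For $p=(\vartheta,q,\beta)\in\mathcal P$, define the penalty
$$\pi_p(w)=\gamma\Big(|\vartheta(w)-\vartheta|+|q(w)-q|+|w^\top Mw-\beta^2|\Big),\qquad\gamma=\frac{\lambda\theta}4. \tag{19}$$
W.h.p. $\|M\|\le2/\theta$, and then both functions $\frac\lambda2\|w\|^2\pm\gamma(w^\top Mw-\beta^2)$ are convex. So is their maximum. Thus (15) applies to $\pi_p$.

By Lemma 1, $f(p,\cdot)$ is $C^1$ on $(-\theta,\infty)$.

**Proposition 2** (Upper Bound). *Let $p=(\vartheta,q,\beta)\in\mathcal P$ and $t\ge0$. There is $b\ge0$ such that*
$$\partial_tf(p,t)=\frac\lambda2(b^2-\beta^2).$$
*Put $\tilde p=(\vartheta,q,b)$. If $b\le\beta+1$, then*
$$\min_{\mathbb R^k}(J+\pi_{\tilde p})\le f(p,t)-t\,\partial_tf(p,t)+\Lambda(b-\beta)_++o_{\mathbb P}(1), \tag{20}$$
*where $\Lambda$ depends on $p$ but not on $t$.*

*Proof.* Let $Z$ and $r$ be as in Lemma 1, with $X=X_p$ and $\tau=T_4/\lambda$. We evaluate (13) at a single pair $(w,v)$.

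*Choice of $w$.* Start from $\bar w(q,r)$. If $\mu_0\ne0$, add the multiple of $\mathbf 1_k$ that makes the coordinates sum to $\vartheta$. This correction has norm $|\vartheta-\mathbf 1_k^\top\bar w|/\sqrt k$, which tends to zero by Lemma 3. Call the result $w$.

Lemma 3 gives, in probability, $q(w)\to q$, $\zeta^\top w\to r$ and
$$\beta(w)^2=w^\top\Omega w-\mu_1^2q(w)^2\ \to\ -\frac{q^2\psi'}{\psi^2}-\frac{r^2T_4'}{T_4^2}-\mu_1^2q^2=:b^2. \tag{21}$$
The limit is nonnegative because $\beta(w)^2$ is. Since $\|w\|^2=w^\top Q^{-1}w-t\,w^\top\Omega w$, we also have
$$\|w\|^2\to\frac{q^2}\psi+\frac{r^2}{T_4}-t(\mu_1^2q^2+b^2). \tag{22}$$
Differentiating (6) with the help of Lemma 1 gives
$$\partial_tf(p,t)=\frac\lambda2\Big(-\frac{q^2\psi'}{\psi^2}-\mu_1^2q^2-\beta^2-\frac{r^2T_4'}{T_4^2}\Big)=\frac\lambda2(b^2-\beta^2).$$

*Choice of $v$.* We claim that some function $\tilde Z$ of $(Y,S,H)$ satisfies
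$$\|X_{\tilde p}-\tilde Z\|_{L^2}\le r,\qquad\mathbb E\ell(Y,\tilde Z)\le\mathbb E\ell(Y,Z)+\Lambda(b-\beta)_+. \tag{23}$$

If $b\ge\beta$, take $\tilde Z=Z+(b-\beta)H$. Since $\tau\le T_4(0)/\lambda$ and $b\le\beta+1$, Lemma 1 places $Z$ and $\tilde Z$ in an $L^2$ ball that does not depend on $t$. Let $\Lambda$ be the Lipschitz constant of the expected loss on that ball.

If $b<\beta$, let $X_p^-$ and $Z^-$ be $X_p$ and $Z$ with $H$ replaced by $-H$. With $\varrho=(1+b/\beta)/2$, we have $X_{\tilde p}=\varrho X_p+(1-\varrho)X_p^-$. Take $\tilde Z=\varrho Z+(1-\varrho)Z^-$. Then (23) follows from convexity and the symmetry of $H$.

Now set $v_i=\tilde Z(y_i,s_i,h_i)$. Choose $R$ and $R'$ large enough that $(w,v)\in\mathcal W_R\times\mathcal B$ w.h.p.

*Evaluation.* Since $p(w)\to\tilde p$, we have $\pi_{\tilde p}(w)\to0$. By (23) and the law of large numbers, the last term of (13) tends to zero, and
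$$L(v)\le\mathbb E\mathcal M(Y,X_p;\tau)-\frac{r^2}{2\tau}+\Lambda(b-\beta)_++o_{\mathbb P}(1).$$
Add $\lambda/2$ times (22). The terms in $r^2$ cancel again, so
$$A(w,v)+\pi_{\tilde p}(w)\le f(p,t)-\frac{\lambda t}2(b^2-\beta^2)+\Lambda(b-\beta)_++o_{\mathbb P}(1).$$
By (15), this proves (20). ∎

#### 5) The Training and Generalization Errors

Fix $R\ge R_0$ and *any* minimizer $p^\star$ of $\Phi$ on $\mathcal P_R$. The function $f_\star=f(p^\star,\cdot)$ is $C^1$ and has supremum $C_R$.

*Choice of $t$.* Suppose that $f_\star'(0)<0$. Then $f_\star$ takes larger values just to the left of zero, so $f_\star(0)<C_R$. Proposition 2 at $t=0$ has $b<\beta^\star$ and gives $J(\widehat w)\le f_\star(0)+o_{\mathbb P}(1)$. This contradicts Proposition 1. Hence $f_\star'(0)\ge0$.

It follows that for each $\varepsilon>0$ there is $t\ge0$ with $0\le f_\star'(t)\le\varepsilon$. Otherwise, continuity would give $f_\star'>\varepsilon$ on all of $[0,\infty)$, and $f_\star$ would be unbounded above. For this $t$, Proposition 2 has $0\le b^2-(\beta^\star)^2\le2\varepsilon/\lambda$. In particular, $|\pi_{\tilde p}-\pi_{p^\star}|\le2\gamma\varepsilon/\lambda$. Letting $\varepsilon\to0$ in (20) gives
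$$\min_{\mathbb R^k}(J+\pi_{p^\star})\le C_R+o_{\mathbb P}(1).$$

*Convergence of the overlaps.* Let $w'$ minimize $J+\pi_{p^\star}$. By Proposition 1,
$$C_R-o_{\mathbb P}(1)\le J(\widehat w)\le J(w')\le J(w')+\pi_{p^\star}(w')\le C_R+o_{\mathbb P}(1).$$
Therefore, in probability,
$$J(\widehat w)\to C_R,\qquad p(w')\to p^\star,\qquad\frac\lambda2\|w'-\widehat w\|^2\le J(w')-J(\widehat w)\to0, \tag{24}$$
where the inequality is the strong convexity of $J$. By (11), we get $q(\widehat w)\to q^\star$ and $\beta(\widehat w)\to\beta^\star$. The next lemma, proved in Appendix D, handles the remaining overlap.

**Lemma 4** (Intercept). *If (24) holds, then $\vartheta(\widehat w)-\vartheta(w')\to0$ in probability.*

We have shown that $J(\widehat w)\to C_R$ and $p(\widehat w)\to p^\star$ for every $R\ge R_0$ and every minimizer $p^\star$ of $\Phi$ on $\mathcal P_R$. Limits in probability are unique, so neither limit depends on these choices. Hence $p^\star$ is the unique minimizer of $\Phi$ on $\mathcal P$, and $\mathcal G_{\rm train}=J(\widehat w)\to C^\star$.

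*Generalization error.* Given $\widehat w$, $F$ and $\xi$, the decomposition (10) applies to a fresh sample. It gives $\mathcal G_{\rm test}=\Gamma(p(\widehat w))$, where
$$\Gamma(p)=4^{-\upsilon}\,\mathbb E\big[(\varphi(\rho S)-\widehat\varphi(X_p))^2\big].$$
As $p\to p^\star$, A.6(1) gives $\widehat\varphi(X_p)\to\widehat\varphi(X_{p^\star})$ almost surely. By A.6(2), $\widehat\varphi(X_p)^2\le g_0(G_p)$ for some standard Gaussian $G_p$, so these squares are uniformly integrable. The convergence therefore holds in $L^2$, and $\Gamma$ is continuous at $p^\star$.

This proves (8) for the Gaussian formulation. The uGEC transfers it to the feature formulation, which completes the proof of Theorem 1. ∎

## IV. Conclusion

The asymptotic formulas of [1] follow from one quadratic inequality, its equality case, and a penalty small enough to preserve convexity. The only property of the scalar objective used in the multiplier $t$ is that it is $C^1$ and bounded above at a minimizer. As in [1], the passage from Gaussian to nonlinear features rests on the uGEC.

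## V. Appendix: Technical Details

Below, $\ell'(y,x)$ denotes a subgradient of $\ell(y,\cdot)$ at $x$ of largest absolute value.

### A. Proof of Lemma 1: Moreau Envelope

Apply A.5(2) to i.i.d. copies of $(Y,X)$. The law of large numbers gives $\|\ell'(Y,X)\|_{L^2}\le K_R$ whenever $\|X\|_{L^2}<R$. By convexity,
$$|\ell(Y,X)-\ell(Y,X')|\le|X-X'|\,\big(|\ell'(Y,X)|+|\ell'(Y,X')|\big).$$
The Cauchy–Schwarz inequality now gives the Lipschitz property. For integrability, take $X'=Y$ in regression and $X'=0$ in classification, so that $\ell(Y,X')=\widehat\ell(0)$.

The optimality condition for $Z$ is $(X-Z)/\tau\in\partial_x\ell(Y,Z)$. Monotonicity of the subdifferential then gives $|X-Z|\le\tau|\ell'(Y,X)|$, which bounds $r/\tau$. The formula for $\mathbb E\mathcal M$ is its definition.

The minimizer $Z$ is unique and continuous in $\tau$, so $\partial_\tau\mathcal M=-(X-Z)^2/(2\tau^2)$. This derivative is continuous in $\tau$ and dominated by $\ell'(Y,X)^2/2$. Dominated convergence finishes the proof. ∎

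### B. Proof of Lemma 2: Compactness

Suppose that $\mu_0\neq0$. Convexity gives $x\,\mathbb E\ell'(Y,x)\ge\mathbb E\ell(Y,x)-\mathbb E\ell(Y,0)$. By A.5(1), there are constants $x_+$ and $x_-$ with $\pm\mathbb E\ell'(Y,x_\pm)>0$. If $\mu_0=0$, put $x_\pm=0$.

Bound $L(x(w))$ below by its tangent at $x_\pm\mathbf 1_m$, choosing the sign of $\mu_0\vartheta(w)$. By (11) and the law of large numbers, there are constants $C_1,C_2>0$ such that, w.h.p., for all $w$,
$$J(w)\ge\frac\lambda2\|w\|^2+C_1|\mu_0\vartheta(w)|-C_2(1+\|w\|).$$
Since $J(\widehat w)\le J(0)\to\mathbb E\ell(Y,0)$, both $\|\widehat w\|$ and $|\vartheta(\widehat w)|$ are bounded by a constant w.h.p. Inequality (11) bounds the other two overlaps. ∎

### C. Proof of Lemma 3: Quadratic Forms

Let $\chi(x)$ be either $1/(1+tx)$ or $x/(1+tx)^2$, and put $G=\chi(\Omega)$. W.h.p., the spectrum of $\Omega$ lies in a fixed compact interval on which $1+tx>0$. So $Q\succ0$ and $\|G\|$ is bounded.

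The vector $u=U^\top\xi/\rho$ is uniform on the sphere and independent of $(\Sigma,V)$. The pair $(\Sigma,V)$ determines $\Omega$, and $c=V^\top\Sigma^\top u$. Linear and quadratic forms in $u$, or in $g/\sqrt m$, have conditional variance $O(1/n)$ when their coefficients are independent of that vector and bounded in norm.

The forms $c^\top G\zeta$ and $k^{-1/2}\mathbf 1_k^\top G\zeta$ are linear in $g$, and $k^{-1/2}\mathbf 1_k^\top Gc$ is linear in $u$. All three therefore tend to zero. For the quadratic forms, A.7 gives
$$c^\top Gc=\frac1n\operatorname{tr}(FGF^\top)+o_{\mathbb P}(1)\to e\,\mathbb E[\kappa\chi(\omega)],$$
$$\zeta^\top G\zeta=\frac1m\operatorname{tr}(G\Omega)+o_{\mathbb P}(1)\to\frac\eta d\,\mathbb E[\omega\chi(\omega)]+\eta\Big(1-\frac1d\Big)\mu_\star^2\chi(\mu_\star^2).$$
The second line uses $\operatorname{tr}(GM)=\operatorname{tr}(G\Omega)-\mu_1^2c^\top Gc$. The first choice of $\chi$ gives $\psi$ and $T_4$. The second is minus the $t$-derivative of the first, and gives $-\psi'$ and $-T_4'$. ∎

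### D. Proof of Lemma 4: Intercept

We may assume that $\mu_0\ne0$. Put $\widehat x=x(\widehat w)$, $x'=x(w')$ and $D=\mu_0(\vartheta(\widehat w)-\vartheta(w'))$. By (11) and (24), $\|\widehat x-x'-D\mathbf 1_m\|_m\to0$. Together with Lemma 2, they also show that $\|\widehat x\|_m$ and $\|x'\|_m$ are bounded by a constant w.h.p.

Consider the convexity gap
$$\mathrm{gap}(y,x,x')=\ell(y,x)+\ell(y,x')-2\ell\Big(y,\frac{x+x'}2\Big)\ge0.$$
Since $\widehat w$ minimizes $J$,
$$\frac1m\sum_{i=1}^m\mathrm{gap}(y_i,\widehat x_i,x_i')\le J(\widehat w)+J(w')-2J\Big(\frac{\widehat w+w'}2\Big)\le J(w')-J(\widehat w)\to0. \tag{25}$$

Choose a compact set $\mathcal Y$ with $\mathbb P(Y\in\mathcal Y)=2\varpi>0$ such that $\ell(y,\cdot)$ is strictly convex for all $y\in\mathcal Y$. In classification this means excluding $y=0$, which is possible because A.5(1) forces $\mathbb P(Y\ne0)>0$.

Fix $\varepsilon>0$. By Markov's inequality, there is a constant $C$ such that, w.h.p., at least $\varpi m$ indices satisfy
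$$y_i\in\mathcal Y,\qquad|\widehat x_i|,\,|x_i'|\le C,\qquad|\widehat x_i-x_i'-D|\le\varepsilon.$$
If $|D|\ge2\varepsilon$, these indices also have $|\widehat x_i-x_i'|\ge\varepsilon$. Their triples $(y_i,\widehat x_i,x_i')$ then lie in a fixed compact set on which the gap is continuous and positive. So the left side of (25) exceeds a positive constant. Hence $\mathbb P(|D|\ge2\varepsilon)\to0$. ∎

## References

[1] O. Dhifallah and Y. M. Lu, "A precise performance analysis of learning with random features," arXiv:2008.11904, 2020.

[2] A. Rahimi and B. Recht, "Random features for large-scale kernel machines," in *Advances in Neural Information Processing Systems*, 2007.

[3] F. Gerace, B. Loureiro, F. Krzakala, M. Mézard, and L. Zdeborová, "Generalisation error in learning with random features and the hidden manifold model," in *Proc. ICML*, 2020.

[4] Y. Gordon, "Some inequalities for Gaussian processes and applications," *Israel J. Math.*, vol. 50, 1985.

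[5] C. Thrampoulidis, S. Oymak, and B. Hassibi, "Regularized linear regression: A precise analysis of the estimation error," in *Proc. COLT*, 2015, pp. 1683–1709.

[6] C. Thrampoulidis, E. Abbasi, and B. Hassibi, "Precise error analysis of regularized M-estimators in high dimensions," *IEEE Trans. Inf. Theory*, vol. 64, 2018; arXiv:1601.06233.

[7] B. Loureiro, C. Gerbelot, H. Cui, S. Goldt, F. Krzakala, M. Mézard, and L. Zdeborová, "Learning curves of generic features maps for realistic datasets with a teacher-student model," arXiv:2102.08127, 2021.

[8] D. Bosch, A. Panahi, A. Özçelikkale, and D. Dubhashi, "Random features model with general convex regularization: A fine grained analysis with precise asymptotic learning curves," arXiv:2204.02678, 2022.

[9] A. Montanari, F. Ruan, Y. Sohn, and J. Yan, "The generalization error of max-margin linear classifiers," arXiv:1911.01544, 2019.

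[10] P. C. Bellec and T. Koriyama, "Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators," arXiv:2312.13254, 2023.

[11] T. Zhang, C. Louart, M. Tiomoko, and Z. Liao, "An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization," arXiv:2611.27754, 2026.

[12] L. Zhou, F. Koehler, P. Sur, D. J. Sutherland, and N. Srebro, "A non-asymptotic Moreau envelope theory for high-dimensional generalized linear models," arXiv:2210.12082, 2022.

[13] L. Miolane and A. Montanari, "The distribution of the Lasso: Uniform control over sparse balls and adaptive parameter tuning," *Ann. Statist.*, vol. 49, 2021.

[14] H. Hu and Y. M. Lu, "Universality laws for high-dimensional learning with random features," arXiv:2009.07669, 2020.

[15] P. K. Andersen and R. D. Gill, "Cox's regression model for counting processes: A large sample study," *Ann. Statist.*, vol. 10, 1982.
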